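\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Zigzag-Unfolding Orthogonal Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To \emph{unfold} a polyhedron is to cut its surface so that it lies flat
in one piece without overlap. Damian, Flatland, and O'Rourke proved that
every orthogonal polyhedron of genus zero can be unfolded, using cuts
parallel to its edges. We give a short proof that needs no assumption on
the genus. We draw loops around the polyhedron in two directions, in
such numbers that a walk turning alternately left and right at the
crossings traverses all of them. Thickening this walk unfolds the whole
surface to a simple, staircase-shaped polygon. As in the original
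theorem, the cuts are axis-parallel and lie on a
$2^{O(n)}\times 2^{O(n)}$ refinement of the vertex grid, where $n$ is
the number of vertices.
\end{abstract}

\section{Introduction}

It is a long-standing question whether every polyhedron has an
\emph{unfolding}: a way of cutting its surface, not necessarily along
edges, so that it flattens isometrically to one connected planar piece
with no interior overlap~\cite{OR19}. Much of the progress on nonconvex
shapes concerns \emph{orthogonal polyhedra}, whose edges are parallel to
the coordinate axes. Here the cuts are measured by their
\emph{refinement}. The axis-perpendicular planes through the vertices
divide the surface into a grid of rectangles, and a $k\times k$
refinement divides each of these into $k\times k$ equal parts.

Damian, Flatland, and O'Rourke~\cite{DFO07} proved that every orthogonal
polyhedron of genus zero with $n$ vertices can be unfolded along a
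$2^{O(n)}\times2^{O(n)}$ refinement. The refinement was reduced to
quadratic by Damian, Demaine, and Flatland~\cite{DDF14}, and to linear by
Chang and Yen~\cite{CY15}. The linear bound was then extended to genus at
most two~\cite{DDFO17}, and some special classes of higher genus have been
unfolded as well~\cite{HCY19}. The four general algorithms share one
outline. They slice the surface into parallel bands, arrange the bands in
a tree, and route a spiral into and back out of every subtree. They then
thicken the spiral and hang the remaining faces from it. At a leaf of the
tree the spiral needs an exposed face on which to turn around, and this is
where the genus is used.

In this paper we reprove the theorem of~\cite{DFO07}, with the same bound
on refinement, by slicing in two directions at once. The tree traversal,
the turnarounds, and the hanging of faces are no longer needed. Neither is
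the genus hypothesis, so the proof unfolds \emph{every} orthogonal
polyhedron. To our knowledge this was open for genus three and higher
(see~\cite{DDFO17}). We do not recover the polynomial bounds known for
low genus.

We take from~\cite{DFO07} the notion of a band and the plan of flattening
a surface path to a staircase, which that paper traces to~\cite{BDD98}.
Placing the pieces of a surface in disjoint vertical strips is also the
method of~\cite{DEE03}. Our zigzags are left-right paths in the sense
of~\cite{Sha75}. Our key step, Lemma~\ref{lem:twist}, is the familiar
description of a Dehn twist by surgery on parallel copies of a
curve~\cite[Ch.~3]{FM12}, and twisting in opposite senses about two
families of curves is the idea of Penner's construction~\cite{Pen88}.
No result of these works is assumed below.

\subsection{Definitions}

Let $O$ be a solid orthogonal polyhedron with $n$ vertices whose surface
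$S$ is a connected $2$-manifold. Faces perpendicular to the $z$-axis are
\emph{horizontal}, and the others are \emph{vertical}. We always view $S$
from outside $O$. In particular, this gives meaning to left and right
turns.

Slice $S$ by the planes $x=\mathrm{const}$ and $y=\mathrm{const}$ through
every vertex. Strictly between two consecutive $x$-planes, the cross
section of $S$ is an unchanging set of disjoint simple closed polygons.
This part of $S$ is therefore a disjoint union of open cylinders, which we
call \emph{$x$-bands}. Define \emph{$y$-bands} in the same way.

The slicing planes cut the horizontal faces into rectangles, called
\emph{cells}. Every band contains a cell, and the interior of every cell
lies in exactly one $x$-band and one $y$-band. Bands meet nowhere else,
because every vertical face lies in a slicing plane. The \emph{band graph}
$G$ is the bipartite multigraph with a node for each band and an edge for
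each cell, joining the two bands through that cell.

\subsection{Overview}

We list the bands so that each one after the first crosses an earlier one.
We draw one loop around the first band. Around each later band we draw as
many loops as there are strands already running across it.
Section~\ref{sec:zigzag} shows that a walk turning alternately left and
right at the crossings then traverses all the loops.
Section~\ref{sec:unfold} thickens the walk to cover $S$. Because the turns
alternate, it flattens to a staircase, which cannot overlap itself. This
completes the proof that $O$ unfolds. Section~\ref{sec:worst} bounds the
refinement.

\section{Constructing the Zigzag}
\label{sec:zigzag}

\subsection{Ordering the Bands}

\begin{lemma}\label{lem:connected}
The band graph $G$ is connected.
\end{lemma}
\begin{proof}
A point of $S$ is in no band exactly when it lies on both an $x$-plane and
a $y$-plane of the slicing. Such points form finitely many disjoint
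vertical segments and isolated points. Deleting them leaves $S$ connected,
since a path can detour around each one. So the bands are open subsets of
$S$ with connected union, and their intersection graph is connected.
\end{proof}

Hence the bands have an ordering $b_1,b_2,\ldots$ in which each band after
the first shares a cell with an earlier one. Call any such ordering
\emph{admissible}. Writing $c(a,b)$ for the number of edges of $G$ between
$a$ and $b$, define positive integer \emph{weights} by
\begin{equation}\label{eq:weight}
 w(b_1)=1,\qquad w(b_j)=\sum_{i<j}c(b_i,b_j)\,w(b_i)\quad(j>1).
\end{equation}

\subsection{Loops and Zigzags}

An \emph{$x$-loop} is a cross section $x=\mathrm{const}$ of an $x$-band,
and a \emph{$y$-loop} is a cross section $y=\mathrm{const}$ of a $y$-band.
Draw finitely many distinct loops on $S$. Loops of the same type are
disjoint, and loops of different types cross at right angles inside cells.
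The crossings divide the loops into \emph{$x$-arcs} and \emph{$y$-arcs}.
We walk along the arcs by the following rule.
\begin{quote}
\emph{Turn at every crossing: right when arriving along an $x$-loop, and
left when arriving along a $y$-loop.}
\end{quote}
A right turn from an $x$-loop onto a $y$-loop, run backward, is a left
turn from the $y$-loop onto the $x$-loop. So the rule is reversible, and
it simply joins the four arc ends at each crossing in two pairs. It
therefore partitions the arcs into closed walks, which we call
\emph{zigzags}. A loop with no crossings counts as one zigzag.

\subsection{Adding a Band}

\begin{lemma}\label{lem:twist}
Suppose a set of loops forms a single zigzag. Let $b$ be a band that
contains none of these loops, and suppose they run across $b$ a total of
$k\ge1$ times. If $k$ loops are added in $b$, the enlarged set again forms
a single zigzag.
\end{lemma}
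\begin{proof}
Let $b$ be a $y$-band; the other case is the mirror image. Unroll $b$ so
that it runs from west to east, as in Figure~\ref{fig:twist}. The old
loops meet $b$ in $k$ south-north segments, or \emph{rungs}, which contain
no old crossings. Number the rungs eastward, modulo $k$.

Add the new loops, and enter $b$ at the south end of rung $i$. The walk
turns right onto the first new loop, follows it to rung $i+1$, and turns
left to head north again. Each new loop shifts it by one rung in this way,
so it leaves $b$ at the north end of rung $i+k\equiv i$. The $k$ walks so
obtained are cyclic shifts of one another. Together they cover each arc of
each new loop, and each portion of each rung, exactly once.

Now take the old zigzag, and replace its passage along each rung by the
walk with the same two ends. The result is one closed walk that obeys the
rule and covers all the loops.
\end{proof}

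\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.6cm]
\begin{scope}
 \fill[gray!15] (0.5,0) rectangle (3.5,4);
 \foreach \i in {1,2,3} {\draw (\i,-0.4)--(\i,4.4);}
 \draw[line width=1.8pt,->] (1,-0.4)--(1,4.5);
 \node at (2,-1.1) {(a)};
\end{scope}
\begin{scope}[shift={(4,0)}]
 \fill[gray!15] (0.5,0) rectangle (3.5,4);
 \foreach \i in {1,2,3}
   {\draw (\i,-0.4)--(\i,4.4); \draw (0.5,\i)--(3.5,\i);}
 \draw[line width=1.8pt]
   (1,-0.4)--(1,1)--(2,1)--(2,2)--(3,2)--(3,3)--(3.5,3);
 \draw[line width=1.8pt,->] (0.5,3)--(1,3)--(1,4.5);
 \node at (2,-1.1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{A band with $k=3$ rungs, its west and east ends identified,
(a)~before and (b)~after three loops are added. The bold walk keeps its
endpoints.}
\label{fig:twist}
\end{figure}

\begin{lemma}\label{lem:single}
If $w(b)$ loops are drawn in every band $b$, they form a single zigzag.
\end{lemma}
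\begin{proof}
The one loop in $b_1$ is a single zigzag. Add the other bands in order.
When $b_j$ is reached, the loops already drawn run across it exactly
$w(b_j)$ times, by~\eqref{eq:weight}, so Lemma~\ref{lem:twist} applies.
\end{proof}

\section{Unfolding All Orthogonal Polyhedra}
\label{sec:unfold}

\subsection{Thickening the Zigzag}
\label{sec:thicken}

Divide each band $b$ lengthwise into $w(b)$ \emph{ribbons}, and take their
center lines as the loops. By Lemma~\ref{lem:single} these form a single
zigzag $\xi$. The $x$-ribbons and $y$-ribbons intersect in rectangles,
called \emph{tiles}. The tiles partition the cells, and each has one
crossing at its center. Two consecutive tiles of a ribbon either abut or
are separated by one rectangle of a vertical face. We call this rectangle,
possibly degenerate, the \emph{wall} of the arc that joins the two
centers. The tiles and walls partition $S$.

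View a tile with its $y$-loop running west-east, and scale coordinates so
that the tile is $[0,2]\times[0,3]$. Split it into an upper and a lower
half along the path
\[ (0,1),\ (1,1),\ (1,2),\ (2,2); \]
see Figure~\ref{fig:net}a. The two possible views differ by a half-turn,
which preserves this path, so the split is well defined. The upper half
contains the north side of the tile and the upper two-thirds of the west
side. The lower half contains the south side and the lower two-thirds of
the east side.

We now give each arc a piece of the surface. The piece of a $y$-arc is its
wall, which we call a \emph{tread}. The piece of an $x$-arc is its wall
together with the adjoining half of the tile at each end, which we call a
\emph{riser}. Thus a riser is the stretch of an $x$-ribbon between two
consecutive splitting paths. The treads and risers partition $S$, and each
of them unrolls flat.

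\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\begin{scope}[scale=0.9,shift={(0,0.7)}]
 \fill[gray!30] (0,1)--(1,1)--(1,2)--(2,2)--(2,3)--(0,3)--cycle;
 \fill[gray!10] (0,1)--(1,1)--(1,2)--(2,2)--(2,0)--(0,0)--cycle;
 \draw (0,0) rectangle (2,3);
 \draw[line width=1.5pt] (0,1)--(1,1)--(1,2)--(2,2);
 \draw[dashed,->] (-0.5,1.5)--(0.5,1.5)--(0.5,2.5)--(1,2.5)--(1,3.5);
 \draw[dashed,->] (1,-0.5)--(1,0.5)--(1.5,0.5)--(1.5,1.5)--(2.5,1.5);
\end{scope}
\node at (0.9,-0.4) {(a)};
\begin{scope}[xshift=3.8cm,scale=0.15]
 \filldraw[fill=gray!30]
  (0,1)--(3,1)--(3,2)--(6,2)--(6,5)--(3,5)--(3,4)--(0,4)--cycle;
 \draw (6,3) rectangle (12,6);
 \filldraw[fill=gray!30]
  (12,4)--(15,4)--(15,5)--(18,5)--(18,14)--(15,14)--(15,13)--(12,13)--cycle;
 \draw (18,12) rectangle (24,15);
 \filldraw[fill=gray!30]
  (24,13)--(27,13)--(27,14)--(30,14)--(30,17)--(27,17)--(27,16)--(24,16)--cycle;
 \draw (30,15) rectangle (36,18);
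 \filldraw[fill=gray!30]
  (36,16)--(39,16)--(39,17)--(42,17)--(42,26)--(39,26)--(39,25)--(36,25)--cycle;
 \draw (42,24) rectangle (48,27);
\end{scope}
\node at (7.4,-0.4) {(b)};
\end{tikzpicture}
\caption{(a) A split tile, with the two passages of $\xi$ drawn apart.
(b)~The unfolding of a cube, whose $x$-band has weight $1$ and whose
$y$-band has weight $2$. Risers are shaded and treads are white.}
\label{fig:net}
\end{figure}

\subsection{Laying Out the Staircase}
\label{sec:layout}

\begin{theorem}\label{thm:main}
Every orthogonal polyhedron, of any genus, unfolds to a simple orthogonal
polygon using only cuts parallel to its edges. The cuts can be placed on a
$6K\times6K$ refinement, where $K$ is the largest weight given by any one
admissible ordering.
\end{theorem}
\begin{proof}
The zigzag $\xi$ uses every arc once, and it alternates between $x$-arcs
and $y$-arcs. Starting at an $x$-arc, it therefore lists all the pieces as
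$R_1,T_1,\ldots,R_r,T_r$, where the $R_i$ are risers and the $T_i$ are
treads. Lay them in the plane with their outer sides up, so that $\xi$
heads north on each $x$-arc and east on each $y$-arc. This agrees with
the turning rule. From south to north, a riser then consists of the upper
half of its first tile, its wall, and the lower half of its last tile.

In the last tile of $R_i$, the zigzag turns right and leaves by the east
side. So $R_i$ and $T_i$ share, on $S$, the lower two-thirds of that side,
and we attach them there. After crossing $T_i$, the zigzag enters the next
tile by its west side and turns north. So, for $i<r$, the pieces $T_i$ and
$R_{i+1}$ share the upper two-thirds of that side, and we attach them
there. If $T_i$ is degenerate, we omit it. The two tiles then abut, and
$R_i$ and $R_{i+1}$ share the middle third of their common side, where we
attach them directly. All other boundaries of pieces are cut.

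Each piece now spans its own south-north strip of positive width, and
these strips follow one another from west to east
(Figure~\ref{fig:net}b). Consecutive pieces meet exactly in the segment of
positive length along which they were attached, and other pairs of pieces
are disjoint. So the layout is a simple polygon, and it is an unfolding of
all of $S$.

Every cut follows a side of a tile or wall, or a splitting path, and so is
axis-parallel. To obtain the stated refinement, divide each band $b$
lengthwise into $K$ equal parts, and group consecutive parts into its
$w(b)\le K$ ribbons. The splitting paths use only halves and thirds of
ribbon widths, so all cuts lie on the $6K\times6K$ refinement.
\end{proof}

The whole construction is summarized below.

\begin{center}\begin{minipage}{\linewidth}
\hrule\smallskip
\noindent ZIGZAG-UNFOLD($O$)
\smallskip\hrule
\begin{enumerate}\setlength{\itemsep}{0pt}
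\item Order the bands admissibly, and compute their weights
 by~\eqref{eq:weight}.
\item Divide each band $b$ into $w(b)$ ribbons, and split every tile
 (Section~\ref{sec:thicken}).
\item Follow the zigzag, laying out its risers and treads from west to
 east (Section~\ref{sec:layout}).
\end{enumerate}
\hrule
\end{minipage}\end{center}

\section{Worst Case}
\label{sec:worst}

Any admissible ordering gives an unfolding. To match the refinement
of~\cite{DFO07}, we begin the ordering with $O(n)$ well-chosen bands.

Cut each horizontal face along the maximal segments parallel to the
$x$-axis through its vertices. This is the usual trapezoidal
decomposition. It yields $m=O(n)$ rectangles in all, which we call
\emph{plates}. Each plate is a rectangular array of at most $n^2$ cells,
so there are $N=O(n^3)$ cells. An $x$-band and a $y$-band that both pass
through a plate share exactly one cell of that plate.

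\begin{lemma}\label{lem:bound}
Some admissible ordering has $K\le N^2\,2^{5m}$.
\end{lemma}
\begin{proof}
Call two plates neighbors if some band passes through both. Since $G$ is
connected, so is this neighbor graph; fix a spanning tree of it. Choose
one $x$-band and one $y$-band through each plate. For each tree edge, also
choose a band through both of its plates. Call these fewer than $3m$ bands
the \emph{core}, and let $H$ be the subgraph of $G$ that they induce.

The core bands through any one plate include both types, so they are
pairwise within distance two in $H$. The bands chosen for the tree edges
then make $H$ connected. Moreover, every band passes through a plate, and
so shares a cell with a core band. Pick a core band $b_1$, and let the
\emph{level} of a core band be its distance from $b_1$ in $H$. List the
core by increasing level, then the remaining $x$-bands, and then the
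remaining $y$-bands. This ordering is admissible.

Since $H$ is bipartite, the earlier neighbors of a core band $b$ are
exactly its neighbors on the preceding level. By~\eqref{eq:weight}, $w(b)$
is therefore the number of shortest paths from $b_1$ to $b$ in the
multigraph $H$. The sequence of bands on such a path is determined by the
set of those bands, so there are at most $2^{3m}$ possible sequences.
Given the sequence, each edge of the path is determined by the plate that
contains it. Let $m_i$ be the number of plates containing an edge of $H$
between levels $i-1$ and $i$. The core bands through a plate span at most
three consecutive levels, so $\sum_i m_i\le2m$. Hence
\[ w(b)\ \le\ 2^{3m}\prod_i 2^{m_i}\ \le\ 2^{5m}. \]
Finally, the weight of a remaining $x$-band is a sum of at most $N$ core
weights. The weight of a remaining $y$-band is a sum of at most $N$
weights of $x$-bands.
\end{proof}

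Exponential weights do occur. Take a staircase of $k$ unit squares in the
$xy$-plane, formed by stepping alternately in the $x$ and $y$ directions,
and extrude it in the $z$ direction. This polyhedron has $\Theta(k)$
vertices. Its bands correspond to the columns and rows of the staircase,
and each square contributes a top and a bottom cell. So $G$ is a path on
$k+1$ nodes with every edge doubled. In any admissible ordering the
weights double with each step away from $b_1$, and $K\ge2^{k/2}$. Together
with Theorem~\ref{thm:main} and Lemma~\ref{lem:bound}, this gives the
following.

\begin{theorem}
Every orthogonal polyhedron with $n$ vertices unfolds along a
$2^{O(n)}\times2^{O(n)}$ refinement. With the ordering of
Lemma~\ref{lem:bound}, the largest number of ribbons that ZIGZAG-UNFOLD
places in one band is $2^{\Theta(n)}$ in the worst case.
\end{theorem}

\section{Conclusion}

Every orthogonal polyhedron unfolds to a staircase. The argument uses only
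that the surface is connected and two-sided, and that it is covered by two
families of bands crossing at right angles.

The weights~\eqref{eq:weight} are sufficient for a single zigzag, but they
are not necessary: on a cube, one loop in each band already works. The
proof of Theorem~\ref{thm:main} applies to any positive weights that give
a single zigzag. If such weights can always be chosen polynomial in $n$,
then polynomial refinement suffices in every genus. We leave this question
open.

\end{document}
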